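\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rk}{\mathrm{rank}\,}
\newcommand{\cok}{\mathrm{coker}\,}
\newcommand{\es}{\emptyset}
\begin{document}

\title{Convertibility of the Entangled States of $2\times N\times N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for one entangled state of
$2\times M\times N$ to be convertible into another by stochastic local
operations and classical communication, with singular local operators
allowed. Although equivalence of such states can be tested in polynomial
time, we prove that convertibility is NP-complete, already from
$2\times N\times N$ to $2\times N'\times N'$. It follows that the general
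matrix pencil completion problem is NP-hard. The hardness needs all three
kinds of Kronecker blocks in both states: if any one of these six families
is absent, convertibility is decidable in polynomial time.
\end{abstract}

\section{Introduction}

A multipartite pure state is at least as useful as any state that can be
made from it by stochastic local operations and classical communication
(SLOCC) \cite{DVC}. A full classification of entanglement therefore has two
parts. One has to find the classes of mutually convertible states, and one
has to say which class can be converted into which.

For three parties, one of which holds a qubit, the first part is settled.
After the inductive approach of \cite{CCM}, Cheng, Li and Qiao \cite{CLQ}
classified the truly entangled states of $2\times N\times N$ by normal forms
of matrix pairs. Chitambar, Miller and Shi \cite{CMS} treated all
$2\times M\times N$ states by Kronecker's theory of pencils and obtained a
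polynomial-time equivalence test. The second part is known in special cases,
among them the hierarchy of $2\times3\times N$ \cite{CMS} and conversions of
generic states \cite{HGGK}. For unrestricted tripartite states
convertibility is NP-hard, because tensor rank is \cite{CDS}. That argument
does not reach the qubit case, where the tensor rank has an explicit formula
\cite{JaJa}.

If the qubit is left untouched, the question is whether one pencil is a
subpencil of another. This is the general matrix pencil completion problem
of linear algebra and control theory, see \cite{LMZZ,Han}. It has been
solved for regular pencils \cite{ST}, for completion by rows alone or by
columns alone \cite{Dodig,DS10}, and for pencils with only one kind of
minimal indices \cite{SS}. The strongest two-sided results known to us are
those of Dodig and Sto\v si\'c. They cover a minimal number of added rows
and columns \cite{DS19} and, more generally, a single rank restriction,
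which includes completion to a quasi-regular pencil \cite{DS21}. To our
knowledge the unrestricted problem, and its complexity, have remained open.

In this work we treat arbitrary pairs of truly entangled states.
Theorem~\ref{th:crit} reduces convertibility to explicit inequalities for
two lists of integers. Theorem~\ref{th:hard}, the main result, shows that
the problem is NP-complete. Hence the search over these lists cannot be
replaced by any efficiently checkable condition unless $\mathrm P=\mathrm{NP}$.
Theorem~\ref{th:easy} gives a polynomial-time algorithm as soon as one kind
of block is missing from either state. Two ingredients are not new. The use
of an intermediate pencil comes from \cite{Han,SS}, and the one-sided
Lemma~\ref{lem:col} is another form of the completion theorem of
\cite{Dodig,DS10}. We prove it directly, because we need it as a system of
inequalities that are linear in the block multiplicities.

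Section 2 describes the states by integer data. Section 3 contains the three
theorems, Section 4 works out the conversions from $2\times4\times4$ to
$2\times3\times3$, and Section 5 summarizes. Three auxiliary lemmas are
proved in the appendices.

\section{Representation of the entangled states}

We record a state $|\Psi\rangle=\sum(\Gamma_i)_{jk}|ijk\rangle$ of
$2\times M\times N$ by the $M\times N$ pencil
$\Gamma(\xi)=\xi_1\Gamma_1+\xi_2\Gamma_2$. The state is \emph{truly
entangled} if its reduced density matrices have ranks $2,M,N$. It can be
converted into $|\Psi'\rangle$ exactly when
$|\Psi'\rangle=T\otimes P\otimes Q^{\rm T}|\Psi\rangle$ for some matrices
$T,P,Q$ \cite{DVC}. If $|\Psi'\rangle$ is truly entangled, then $T$ is
invertible and $P^{\rm T},Q$ are injective. We write
\begin{equation}
\Gamma\to\Gamma'\quad\mbox{if}\quad\Gamma'=P\,\Gamma\,Q
\ \mbox{ for some constant matrices }P,Q .
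\end{equation}
This relation is transitive, respects direct sums and transposition, and
ignores zero rows and columns.

By Kronecker's theorem \cite{Gant}, invertible $P,Q$ bring $\Gamma$ to a
unique direct sum of three kinds of blocks: blocks $L_k$ of size
$k\times(k+1)$, their transposes $L_k^{\rm T}$, and Jordan blocks with
eigenvalues $\lambda\in\mathbb P^1$. Let $\varepsilon$ and $\eta$ list the
indices $k$ of the blocks $L_k$ and $L_k^{\rm T}$. Call a pair $(\lambda,j)$
with $j\ge1$ a \emph{cell}, and let $w(\lambda,j)$ count the Jordan blocks
at $\lambda$ of size at least $j$. We write $\Gamma=(\varepsilon,w,\eta)$,
so that $\Gamma^{\rm T}=(\eta,w,\varepsilon)$. Any finitely supported
function $w\ge0$ that is nonincreasing in $j$ can occur, and we call such a
function \emph{admissible}. The operator $T$ keeps $\varepsilon$ and $\eta$
and moves the eigenvalues by an arbitrary M\"obius map $g$ \cite{CMS}. We
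denote the moved function by $gw$.

A \emph{list} is a finite multiset of nonnegative integers, written in
increasing order. It has length $\#a$ and sum $|a|$, and $a\pm1$ shifts all
its entries. The sum of a function $h$ over all cells is also written $|h|$.
Thus
\begin{equation}
M=|\varepsilon|+|w|+|\eta+1|,\qquad N=|\varepsilon+1|+|w|+|\eta| .
\label{dims}
\end{equation}
For a truly entangled state all entries of $\varepsilon$ and $\eta$ are
positive.

For a finitely supported integer function $h$ on the cells, let $h_+$ be its
positive part and let $\tp_s(h)=\tp_s(h_+)$ be the largest sum of its values
on $s$ cells. For lists $a,b$ and integers $0\le s<t$ define
\begin{eqnarray}
\varphi_{s,t}(a)&=&\sum_{a_i<t}a_i+s\,\#\{i:a_i\ge t\},\nonumber\\
\Delta_{s,t}(a,b)&=&\varphi_{s,t}(a)-\varphi_{s,t}(b),\qquad
\alpha_{a,b}(s)=\min_{t>s}\Delta_{s,t}(a,b).
\end{eqnarray}
Zero entries, and entries common to $a$ and $b$, do not affect these
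differences. Since $\Delta_{0,1}=0$, we have $\alpha_{a,b}(0)\le0$. Equality
is the weighted dominance order used in \cite{SS}. We write
$\tp(h)\le\alpha$ if $\tp_s(h)\le\alpha(s)$ for every $s\ge0$. The following
facts are proved in Appendix A.

\begin{lemma}\label{lem:alpha}
{\rm(i)} The function $\alpha_{a,b}$ is concave and nondecreasing, and it
equals $|a|-|b|$ for large $s$.

{\rm(ii)} Let $h\ge0$ and $\tp(h)\le\alpha_{a,b}$. If the \emph{slack}
$|a|-|b|-|h|$ is positive, the inequality survives giving $h$ the value $1$
on a new cell. It also survives lowering a largest entry of $a$ by one.

{\rm(iii)} Let $\alpha,\alpha'$ be two such functions vanishing at $0$. If
$h\ge0$ and $\tp(h)\le\alpha+\alpha'$, then $h=h_1+h_2$ with integer
functions $h_i\ge0$, $\tp(h_1)\le\alpha$ and $\tp(h_2)\le\alpha'$.
\end{lemma}

It is convenient to view $\Gamma$ as a map $\cO(-1)^N\to\cO^M$ of sheaves on
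$\mathbb P^1$. Put $\cO(a)=\bigoplus_i\cO(a_i)$, and let $\cT_w$ be the
torsion sheaf with one cyclic summand of length $j$ at $\lambda$ for each
Jordan block of size $j$ at $\lambda$. Block by block one finds
\begin{equation}
\ker\Gamma=\bigoplus_i\cO(-\varepsilon_i-1),\qquad
\cok\Gamma=\cO(\eta)\oplus\cT_w .\label{kercoker}
\end{equation}

\section{Conversion of the tripartite entangled states}

\subsection{Operations of a single party}

Deleting one row or one column is described by a short exact sequence. The
next lemma, proved in Appendix B, analyses these sequences.

\begin{lemma}\label{lem:seq}
Let $a,b$ be lists and let $w,w'$ be admissible.

{\rm(i)} If $0\to\cO\to\cO(a)\oplus\cT_w\to\cO(b)\oplus\cT_{w'}\to0$ is
exact, then $w'\ge w$ and $\tp(w'-w)\le\alpha_{a,b}$.

{\rm(ii)} Suppose that $a,b$ have positive entries, $w'\ge w$,
$\tp(w'-w)\le\alpha_{a,b}$ and $|w'-w|=|a|-|b|$. Then
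$(a,w,\es)\to(b,w',\es)$ and $(\es,w',b-1)\to(\es,w,a-1)$.
\end{lemma}

\begin{lemma}\label{lem:col}
Let $\Gamma=(\varepsilon,w,\eta)$ and $\Lambda=(x,l,y)$ have the same number
of rows. If $\Lambda=\Gamma Q$ with $Q$ injective, then
\begin{equation}
\tp(l-w)\le\alpha_{\varepsilon,x},\qquad
\tp(w-l)\le\alpha_{y+1,\eta+1}.\label{onesided}
\end{equation}
Conversely, {\rm(\ref{onesided})} implies $\Gamma\to\Lambda$.
\end{lemma}

\noindent Proof:\\
The function $\tp_s$ is subadditive and
$\alpha_{a,c}\ge\alpha_{a,b}+\alpha_{b,c}$. For the first claim we may
therefore assume that a single column is deleted. There is an exact sequence
\[
0\to\ker\Lambda\to\ker\Gamma\to\cO(-1)\to\cok\Lambda\to\cok\Gamma\to0 .
\]
If the generic rank drops, the map out of $\cO(-1)$ has image of rank one
and so is injective. Then $x=\varepsilon$, and Lemma~\ref{lem:seq}(i),
applied after a twist by $\cO(1)$, gives (\ref{onesided}). If the generic
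rank does not drop, we use
\[
0\to\ker\Gamma^{\rm T}\to\ker\Lambda^{\rm T}\to\cO\to
\cok\Gamma^{\rm T}\to\cok\Lambda^{\rm T}\to0 .
\]
Now the map out of $\cO$ is injective, so $y=\eta$, and
Lemma~\ref{lem:seq}(i) applies again.

For the converse, (\ref{dims}) and the equality of the row numbers show that
both inequalities in (\ref{onesided}) have the same slack $e\ge0$. Let $u$
be $\max(w,l)$ together with $e$ new simple eigenvalues. By
Lemma~\ref{lem:alpha}(ii), we have $\tp(u-w)\le\alpha_{\varepsilon,x}$ and
$\tp(u-l)\le\alpha_{y+1,\eta+1}$, both with slack zero. After discarding
zero columns, Lemma~\ref{lem:seq}(ii) gives
$(\varepsilon,w,\eta)\to(x,u,\eta)\to(x,l,y)$.\\
Q.E.D.

\subsection{The criterion for general conversions}

Let $\Gamma=(\varepsilon,w,\eta)$ and $\Gamma'=(\varepsilon',w',\eta')$.
Two further lists $x,y$ give four \emph{comparisons},
\begin{equation}
A=(\varepsilon,x),\quad B=(y,\eta'),\quad
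C=(\varepsilon'+1,x+1),\quad D=(y+1,\eta+1),
\end{equation}
with functions $\alpha_A,\alpha_B,\alpha_C,\alpha_D$.

\begin{theorem}\label{th:crit}
Let $\Gamma,\Gamma'$ represent truly entangled states of $2\times M\times N$
and $2\times M'\times N'$. The first can be converted into the second by
SLOCC if and only if there are a M\"obius map $g$, a list $x$ with positive
entries and a list $y$ such that
\begin{eqnarray}
&\#y-\#x=M-N',&\label{c1}\\
&\alpha_A(0)=\alpha_B(0)=\alpha_C(0)=\alpha_D(0)=0,&\label{c2}\\
&\tp(w'-gw)\le\alpha_A+\alpha_B,\qquad
\tp(gw-w')\le\alpha_C+\alpha_D.&\label{c3}
\end{eqnarray}
With $g$ the identity, these conditions characterize $\Gamma\to\Gamma'$.
\end{theorem}

\noindent Proof:\\
It is enough to prove the last sentence. Let $\Gamma'=P\Gamma Q$ and put
$\Lambda=\Gamma Q=(x,l,y)$. This pencil has size $M\times N'$, which gives
(\ref{c1}). It has no block $L_0$, because $\Gamma'=P\Lambda$ has none.
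Lemma~\ref{lem:col}, applied to $(\Gamma,\Lambda)$ and to
$(\Lambda^{\rm T},\Gamma'^{\rm T})$, gives
\begin{equation}
\begin{array}{ll}
\tp(l-w)\le\alpha_A,\quad&\tp(w'-l)\le\alpha_B,\\
\tp(l-w')\le\alpha_C,\quad&\tp(w-l)\le\alpha_D .
\end{array}\label{four}
\end{equation}
The case $s=0$ is (\ref{c2}), and adding along each row gives (\ref{c3}).

Conversely, assume (\ref{c1})--(\ref{c3}). By Lemma~\ref{lem:alpha}(iii) we
can write $(w'-w)_+=h_A+h_B$ and $(w-w')_+=h_C+h_D$ with
$\tp(h_X)\le\alpha_X$ for each comparison $X$. The function
\[
l=w+h_A-h_D=w'-h_B+h_C
\]
lies between $w$ and $w'$ and satisfies (\ref{four}). If
$l(\lambda,j)<l(\lambda,j+1)$, exchange these two values. Since $w$ is
nonincreasing in $j$, the two affected values of $l-w$ keep their sum and do
not move apart. The same holds for $l-w'$. Hence (\ref{four}) is preserved,
and after finitely many exchanges $l$ is admissible.

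By (\ref{c1}), the pencil $\Lambda=(x,l,y)$ has size $(M-e)\times(N'-e)$ for
some integer $e$. Let $e_A,\dots,e_D\ge0$ be the slacks in (\ref{four}).
Equation (\ref{dims}) gives
\[
e_A-e_D=e=e_C-e_B .
\]
If $e>0$, add $e$ new simple eigenvalues to $l$. This affects only $A$ and
$C$, whose slacks are at least $e$. If $e<0$, lower a largest entry of $y$
by one, $-e$ times. This affects only $B$ and $D$, whose slacks are at least
$-e$. In both cases (\ref{four}) survives by Lemma~\ref{lem:alpha}(ii), and
$\Lambda$ acquires size $M\times N'$. Lemma~\ref{lem:col} now gives
$\Gamma\to\Lambda$ and $\Lambda^{\rm T}\to\Gamma'^{\rm T}$.\\
Q.E.D.

\medskip
The search in Theorem~\ref{th:crit} is finite. The proof shows that $x,y$
may be taken from a pencil of size $M\times N'$. The map $g$ enters only
through the pairs of eigenvalues that it matches, and matching further pairs
can only lower the left sides of (\ref{c3}). Any three pairs of distinct
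points are matched by exactly one M\"obius map. So it suffices to try one
$g$ for each choice of at most three pairs, which leaves $O(N^3N'^3)$
candidates.

\subsection{Conversions with all kinds of blocks present}

In the complexity statements a state is given by its rational amplitudes.
Its Kronecker data can be computed in polynomial time by linear algebra,
Smith forms and factorization over $\mathbb Q$ \cite{Gant,Vil,LLL}. Whether
a candidate $g$ matches a further pair is an equality of cross ratios. This
involves only eight algebraic numbers and can also be tested in polynomial
time.

We shall reduce from the following problem, which is treated in Appendix C.

\begin{lemma}\label{lem:prefix}
Let positive integers $p_1,\dots,p_n,p'_1,\dots,p'_n$ and integers
$\theta_1,\dots,\theta_q$ be given in unary, together with indices
$0=i_0\le\dots\le i_q=n$ and $0=j_0\le\dots\le j_q=n$. It is NP-hard to
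decide whether some $z\in\{0,1\}^n$ satisfies
\begin{equation}
\sum_{v\le i_k}p_vz_v+\sum_{v\le j_k}p'_v(1-z_v)\le\theta_k,
\qquad k=1,\dots,q.\label{prefix}
\end{equation}
\end{lemma}

The idea of the reduction is that the two inequalities (\ref{c3}) couple $x$
and $y$ in two independent ways. The second will force, for each $v$, either
$y$ to pay $p_v$ or $x$ to pay $p'_v$. The first will impose the budgets
$\theta_k$.

\begin{theorem}\label{th:hard}
SLOCC convertibility of truly entangled states of $2\times M\times N$ is
NP-complete. It remains so for conversions from $2\times N\times N$ to
$2\times N'\times N'$, with both states given in Kronecker form, all Jordan
blocks of size one, and polynomially bounded integer amplitudes. The same
holds for the relation $\Gamma\to\Gamma'$. In particular the subpencil
problem is NP-hard.
\end{theorem}

\noindent Proof:\\
Membership in NP follows from Theorem~\ref{th:crit} and the remarks after
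it. For the hardness, take an instance of Lemma~\ref{lem:prefix} and put
\[
G=\sum_v(p_v+p'_v)+\max_k|\theta_k|,\qquad K=2G,\qquad
\Omega=100K(n+q+2)^2 .
\]
The \emph{balance} of a comparison $(a,b)$ at the threshold $t$ is the pair
\[
\nu(t)=\#\{a_i<t\}-\#\{b_i<t\},\qquad
\sigma(t)=\sum_{a_i<t}a_i-\sum_{b_i<t}b_i .
\]
In these terms
\begin{equation}
\Delta_{s,t}=\sigma(t)+s\,(\nu(\infty)-\nu(t)),\label{bal}
\end{equation}
and (\ref{c2}) says that $\sigma$ is never negative. The \emph{row side}
consists of $y,\eta',\eta$, with first comparison $B$ and second comparison
$D$. The \emph{column side} consists of $x,\varepsilon,\varepsilon'$, with
first comparison $A$ and second comparison $C$.

\medskip\noindent(i) \emph{The singular blocks.}
We build $\varepsilon,\eta,\varepsilon',\eta'$ together with reference lists
$\bar x,\bar y$. Each side is a union of pieces, and its $j$-th piece has
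the \emph{scale} $\tau=(j+1)\Omega$. Let $U$ consist of $\tau+1$ entries
equal to $\tau$. For $|\delta|\le\tau$, let $V$ consist of $\tau$ entries
from $\{\tau,\tau+1,\tau+2\}$ with sum $|U|-\delta$. There are three types
of pieces, which contribute the following entries.
\[
\begin{array}{l|ccc}
&\mathrm{I}(\delta)&\mathrm{II}(\delta)&\mathrm{III}(p)\\ \hline
\bar y&U&U-1&\tau-1+p\\
\eta'&V&U-1&\tau-1+p\\
\eta&U&V-1&\tau-1\\ \hline
\bar x&V&V-1&\tau-1\\
\varepsilon&U&V-1&\tau-1\\
\varepsilon'&V&U-1&\tau-1+p
\end{array}
\]
Their effect on the reference balances, as $t$ increases, is the same on
both sides. Type I adds $(1,\delta)$ to the first balance and never changes
the second. Type II adds $(1,\delta)$ to the second and never changes the
first. Type III never changes the first. It lowers the second by $(1,\tau)$,
to a value that we call the \emph{dip}, and then raises it by $(1,\tau+p)$.

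Let $\kappa=1$ on the row side and $\kappa=0$ on the column side. Each side
receives the following pieces, in this order.
\begin{enumerate}
\item A piece II that brings the second balance to $(1,2\Omega)$.
\item For $k=1,\dots,q$, a \emph{phase} $k$. It opens with a piece I that
brings the first balance to $(k,\,2Kk^2+\kappa\theta_k)$. On the row side it
continues, for each $v$ with $i_{k-1}<v\le i_k$, with a piece II followed by
a piece III$(p_v)$. On the column side it does the same for
$j_{k-1}<v\le j_k$, with III$(p'_v)$. The piece II is chosen so that the dip
is $(v,\,2Kv^2-\kappa)$.
\item A piece II that brings the second balance to
$(n+2,\,2K(n+2)^2+\kappa\theta_q)$.
\end{enumerate}
Outside the pieces I, the first $\sigma$ lies in $[0,\Omega/10]$. When a
piece I or II of scale $\tau>2\Omega$ begins, the second $\sigma$ lies in
$[2\Omega,\tau)$. Indeed, it equals either $2\Omega$ or the scale of the
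last piece III plus a number in $[0,\Omega/10]$. Hence $|\delta|\le\tau$
holds in every piece, as required.

The final value of $\nu$ is $q$ in $A,B$ and $n+2$ in $C,D$. Therefore
\[
\#\eta-\#\varepsilon=\#\eta'-\#\varepsilon'=\#\bar y-\#\bar x-q-n-2 .
\]
We make this number zero by appending equally many copies of the next scale
to all three lists of one side. No balance changes, and both pencils will be
square.

\medskip\noindent(ii) \emph{The Jordan blocks.}
Put $d_h=K(2h-1)$, so that $d_1+\dots+d_k=Kk^2$. For each $h\le2q$, give
$\Gamma'$ one block of size one at each of $-1,\dots,-d_h$. For each
$h\le2n+4$, give $\Gamma$ one block of size one at each of $1,\dots,d_h$.
Then
\begin{equation}
\tp_s(w'-w)=\sum_{h\le2q}\min(s,d_h)
=\min_{0\le k\le2q}\,[\,Kk^2+s(2q-k)\,],\label{tops}
\end{equation}
and for $s=d_k$ the minimum is attained at $k$. The same formula, with
$2n+4$ in place of $2q$, gives $\tp_s(w-w')$. All $d_h$ are below $\Omega$.
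Writing $\sigma_X$ for the final reference values, (\ref{dims}) gives
\[
M-N'-(\#\bar y-\#\bar x)
=(\sigma_A+\sigma_B-|w'|)-(\sigma_C+\sigma_D-|w|)=\theta_q-\theta_q=0 .
\]
So $\bar x,\bar y$ satisfy (\ref{c1}).

It remains to disable the qubit. Let $N_0$ be the larger of the two sizes so
far, and let $H=2N_0+1$. Add to both pencils the same three new integer
eigenvalues, with $H$, $2H$ and $3H$ blocks of size one. This changes
neither $w-w'$ nor $M-N'$. In a conversion with M\"obius map $g$ we have
$\rk\Gamma'(g\xi)\le\rk\Gamma(\xi)$, so the corank falls by at most $N_0$
from $\xi$ to $g\xi$. The coranks at the three new points lie in
$[iH,iH+N_0]$ for $i=1,2,3$, and all other coranks are at most $N_0$. Hence
$g$ fixes the third point, then the second, then the first, and so it is the
identity. Both states are truly entangled and have polynomial size. We now
show that (\ref{prefix}) is solvable exactly when
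(\ref{c1})--(\ref{c3}) are.

\medskip\noindent(iii) \emph{A solution $z$ gives a conversion.}
Start from $\bar x,\bar y$. If $z_v=1$, replace the entry $\tau-1+p_v$ of
$\bar y$ in the $v$-th piece III by $\tau-1$. If $z_v=0$, replace the entry
$\tau-1$ of $\bar x$ in the $v$-th piece III by $\tau-1+p'_v$. On the side
concerned, this removes the dip and lowers both later values of $\sigma$ by
the payment $p_v$ or $p'_v$. Condition (\ref{c1}) is unaffected.

Fix $s<\Omega$ and a comparison $(a,b)$. As $t$ passes an entry of $a$, the
value $\Delta_{s,t}$ rises, and as it passes an entry of $b$, the value
falls. Within a piece without a dip, the entries of $a$ and $b$ either
cancel or those of $a$ come no later than those of $b$. Hence the minimum of
$\Delta_{s,t}$ is attained at a remaining dip or at a balance outside the
pieces. All these balances have $0\le\nu\le\nu(\infty)$. They have
$\sigma=0$ if $\nu=0$, and $\sigma\ge2K\nu^2-G$ otherwise. This proves
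(\ref{c2}).

Take two such balances $(\nu,\sigma)$ and $(\nu',\sigma')$ from opposite
sides, both first or both second. We claim that
\begin{equation}
\sigma+\sigma'\ge K(\nu+\nu')^2 .\label{pair}
\end{equation}
If $\nu\ne\nu'$, this follows from
$\sigma+\sigma'\ge K(\nu+\nu')^2+K(\nu-\nu')^2-2G$. The case $\nu=\nu'=0$ is
trivial. For first balances with $\nu=\nu'=k\ge1$, it follows from the
$k$-th inequality (\ref{prefix}). For second balances with $\nu=\nu'=n+2$,
it follows from the $q$-th. For second balances with $1\le\nu=\nu'\le n+1$,
at most one of the two is a dip, and a balance of this kind that is not a
dip has $\sigma\ge2\Omega-G>4K(n+2)^2$.

Equations (\ref{bal}), (\ref{tops}) and (\ref{pair}) give (\ref{c3}) for
$s<\Omega$. For larger $s$ the left sides of (\ref{c3}) are constant and the
right sides are nondecreasing.

\medskip\noindent(iv) \emph{A conversion gives a solution $z$.}
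Let $x,y$ satisfy (\ref{c1})--(\ref{c3}). The reference lists have the
following property on each side:
\begin{quote}
$(*)$ For every $t\ge1$, if only the entries at most $t$ of the unshifted
lists are counted, then one of the two values of $\sigma$ is less than $t$.
\end{quote}
Outside the pieces I the first $\sigma$ has this property, and inside them
the second has it.

Give missing entries the value $\infty$. Suppose that $i$ is the first index
with $y_i>\bar y_i$, and put $t=\bar y_i$. The entries of $y$ that are at
most $t$ are among $y_1,\dots,y_{i-1}$, while those of $\bar y$ include
$\bar y_1,\dots,\bar y_i$. Both values of $\sigma$ in $(*)$ are then lower
than the reference values by at least $t$. One of them is negative, against
(\ref{c2}). In the same way, a first index with $x_i<\bar x_i$ gives a
contradiction at $t=x_i$. Hence $y_i\le\bar y_i$ and $x_i\ge\bar x_i$ for
all $i$. In particular $\#y\ge\#\bar y$ and $\#x\le\#\bar x$, and
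(\ref{c1}) forces equality in both.

Call $\bar y_i-y_i$ and $x_i-\bar x_i$ the \emph{displacements}. The final
first $\sigma$ is nonnegative, so their sum on each side is at most
$\Omega/10$. Every entry thus stays within $\Omega/5$ of its scale. At a
threshold halfway between two scales, $\nu$ has its reference value, and
$\sigma$ has its reference value minus the displacements so far.

Say that the row side \emph{pays} for $v$ if the entry in its $v$-th piece
III is displaced by at least $p_v$. Define this for the column side with
$p'_v$. If the row side does not pay, the balance of $D$ at the threshold
$\tau+1$ of that piece has $\nu=v$ and $\sigma\le2Kv^2-1$. If the column
side does not pay, the balance of $C$ at the threshold $\tau+p'_v$ of its
piece has $\nu=v$ and $\sigma\le2Kv^2$. If neither side paid, then for
$s=d_{2v}$ we would have
\[
\alpha_C(s)+\alpha_D(s)\le4Kv^2-1+s(2n+4-2v)<\tp_s(w-w'),
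\]
against (\ref{c3}). Put $z_v=1$ if the row side pays for $v$, and $z_v=0$
otherwise. In the latter case the column side pays.

Finally, take on each side the halfway threshold that ends phase $k$, and
let $s=d_{2k}$. Let $Z_k$ be the left side of (\ref{prefix}). The
displacements so far add up to at least $Z_k$, so
\[
4Kk^2+s(2q-2k)=\tp_s(w'-w)\le\alpha_A(s)+\alpha_B(s)
\le4Kk^2+\theta_k-Z_k+s(2q-2k).
\]
Thus $Z_k\le\theta_k$ for every $k$.\\
Q.E.D.

\subsection{Conversions with one kind of block absent}

The construction above uses all six families of blocks. The next theorem
shows that this cannot be avoided unless $\mathrm P=\mathrm{NP}$. For
$\Gamma\to\Gamma'$, explicit conditions are known in some of its cases, see
\cite{SS,DS21}.

\begin{theorem}\label{th:easy}
SLOCC convertibility of truly entangled states is decidable in polynomial
time if at least one of $\varepsilon,\eta,\varepsilon',\eta'$ is empty, or
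if at least one of $w,w'$ is zero.
\end{theorem}

\noindent Proof:\\
We try every candidate $g$ and every pair of lengths allowed by (\ref{c1}).
With $n_0=M+N+M'+N'+2$, only the values $s<t\le n_0$ matter. We generate a
list by choosing the multiplicities of $0,1,2,\dots$ in turn, and we
remember only the number and the sum of the entries chosen so far. These two
counters determine $\varphi_{s,t}$ at the current threshold $t$, for every
$s$, and likewise for the shifted list. A search that keeps a fixed number
of polynomially bounded counters is a reachability problem in a graph of
polynomial size. It therefore suffices to check (\ref{c2}) and (\ref{c3})
with such counters.

(i) Suppose that one of the four lists is empty. After transposing both
pencils if necessary, it is $\varepsilon$ or $\varepsilon'$, and (\ref{c2})
forces $x=\es$. Then $\alpha_A$ and $\alpha_C$ are known. Each remaining
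inequality involves $y$ at a single threshold, and we check it on passing
that threshold.

(ii) Suppose that $w=0$ or $w'=0$. One inequality of (\ref{c3}) then follows
from (\ref{c2}), which we check as in (i). The other has the form
$\tp(h)\le\alpha_1+\alpha_2$, where $\alpha_1$ depends only on $x$ and
$\alpha_2$ only on $y$. By Lemma~\ref{lem:alpha}(i), it holds exactly when
there are concave integer functions $\beta_i$ with values in $[0,n_0]$ such
that $\beta_i\le\alpha_i$ and $\tp(h)\le\beta_1+\beta_2$.

Consider one condition $\beta\le\alpha_{a,b}$. Put
$r(t)=\#\{a_i\ge t\}-\#\{b_i\ge t\}$ and $R(t)=\max_{t'\ge t}r(t')$. Then
\[
\Delta_{s,t}=|a|-|b|-(t-s)\,r(t)-\sum_{t'>t}r(t') .
\]
If $t^*\ge t$ attains $R(t)$, this formula gives
$\Delta_{s,t^*}\le\Delta_{s,t}$. So only thresholds with $r(t)=R(t)$ matter,
as in the generalized majorization of \cite{DS10}. For such a threshold,
$\Delta_{s,t}-\beta(s)$ is convex in $s$. Its minimum over $0\le s<t$ is
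attained at
\[
s(t)=\min\{s:\ s=t-1\ \mbox{ or }\ \beta(s+1)-\beta(s)\le R(t)\}.
\]
Hence $\beta\le\alpha_{a,b}$ holds exactly when
$\Delta_{s(t),t}\ge\beta(s(t))$ for all $t$. Since $R$ is nonincreasing,
$s(t)$ is nondecreasing.

The search runs through $s=0,1,2,\dots$ and keeps three consecutive values
of each $\beta_i$. At stage $s$ it chooses $\beta_i(s+1)$, and it checks
concavity and $\tp_s(h)\le\beta_1(s)+\beta_2(s)$. It then advances each list
through the thresholds with $s(t)=s$ and checks
$\Delta_{s,t}\ge\beta_i(s)$ there. The values of $R$ are guessed on the way
and verified by $R(t)=\max(r(t),R(t+1))$ and $R(n_0)=0$. This uses a fixed
number of counters.\\
Q.E.D.

\section{Examples}

Let both pencils be square with nonzero determinant, so that they belong to
the sets $C_{N,l}$ and $C_{N',l'}$ of \cite{CLQ}. Then $x=\es$ and
$\#y=N-N'$. Large entries of $y$ are best, and Theorem~\ref{th:crit} becomes
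\begin{equation}
|gw(\lambda,j)-w'(\lambda,j)|\le N-N'\quad\mbox{on every cell}.
\label{interlace}
\end{equation}
This is the interlacing condition of \cite{ST}, up to a M\"obius map.

Next take the 16 families of $2\times4\times4$ listed in \cite{CLQ} as
sources. The targets are the six truly entangled classes of
$2\times3\times3$: five with nonzero determinant, and
$S=L_1\oplus L_1^{\rm T}$. If the source or the target has nonzero
determinant, then $x=\es$ and $y$ has one entry.

Three sources are singular, namely $L_2\oplus L_1^{\rm T}$, its transpose,
and $S$ with one simple eigenvalue added. They reach $S$ by deleting a row
and a column. For the other targets, $y=\eta$ turns (\ref{c3}) into
\[
gw\le w',\qquad
\tp_s(w'-gw)\le\min(s,\varepsilon_1)+\min(s,\eta_1),
\]
and this can always be met. For a source with nonzero determinant and the
target $S$, condition (\ref{c2}) forces $y=(1)$. Then (\ref{c3}) reads
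$\tp_s(w)\le2\min(s,2)$, which fails only if some eigenvalue has three
blocks. The remaining cases follow from (\ref{interlace}).

Write the sources with nonzero determinant as pairs $(E,J)$, with $E$ the
unit matrix and $J$ a Jordan matrix. All conversions from $2\times4\times4$
to $2\times3\times3$ are possible, with these exceptions.
\begin{enumerate}
\item The two classes with $\rk J=1$ reach only the two targets in which an
eigenvalue has two blocks.
\item The class $J=J_2(0)\oplus J_2(0)$ misses the two diagonalizable
targets.
\item The class $J=\mathrm{diag}(\lambda,\lambda,0,0)$ misses the two
targets that have exactly one eigenvalue.
\end{enumerate}

\section{Summary and Conclusions}

We have extended the classification of $2\times N\times N$ states from
equivalence to one-way convertibility, for all truly entangled states of
$2\times M\times N$. The criterion involves finitely many M\"obius maps and
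two lists of integers. It is decidable in polynomial time when one of the
six families of blocks is absent, and it is NP-complete in general, even
when the normal forms of both states are given. Unless
$\mathrm P=\mathrm{NP}$, the general pencil completion problem therefore has
no solution by efficiently checkable conditions on the Kronecker invariants.
Unless $\mathrm{NP}=\mathrm{coNP}$, no family of efficiently computable
SLOCC monotones with descriptions of polynomial length detects every
impossible conversion, even when one party holds a qubit.

\appendix
\section*{Appendix}

\section{The properties of $\alpha$}

We prove Lemma~\ref{lem:alpha}.

(i) Let $t>s\ge1$ attain the minimum that defines $\alpha(s)$. The
expression $\Delta_{s,t}$ is affine in $s$, and
$\alpha(s\pm1)\le\Delta_{s\pm1,t}$. For $t=s+1$ this uses
$\varphi_{s+1,s+1}=\varphi_{s+1,s+2}$, both sides being
$\sum_i\min(a_i,s+1)$. Hence $\alpha$ is concave. It equals $|a|-|b|$ once
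$s$ exceeds all entries, and so it is nondecreasing.

(ii) Let $h$ be nonzero on $m$ cells. The new cell changes $\tp_s$ only for
$s>m$, where it becomes $|h|+1$. We have $\alpha(m)\ge|h|$. If
$\alpha(m+1)\le|h|$, concavity would give $|a|-|b|\le|h|$, contrary to the
assumption. This proves the first claim.

Now lower a largest entry $u$ of $a$, which is positive. For $t<u$ nothing
changes. For $t=u$ its contribution changes from $s$ to $u-1\ge s$. For
$t>u$ the new value of $\Delta_{s,t}$ is at least $|a|-1-|b|\ge|h|$.

(iii) This is a special case of the sum theorem for integer polymatroids,
and it has a short proof. Order a large finite set of cells so that $h$ is
nonincreasing. Let $h_1,h_2$ be the sequences of increments of
$\alpha,\alpha'$. They satisfy the required bounds, and $h_1+h_2$ weakly
majorizes $h$. Hence $h$ arises from $h_1+h_2$ by steps that lower a
positive entry by one or move a unit from a larger entry to a smaller one
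\cite{MO}. An entry that is positive in the sum is positive in one summand.
An entry that exceeds another in the sum does so in one summand. Performing
the step in that summand does not increase any of its values $\tp_s$.

\section{The exact sequences}

We prove Lemma~\ref{lem:seq}. At a point $\lambda$, let $\pi$ be a local
parameter. Then $w(\lambda,j)=\dim(\pi^{j-1}\cT_w\cap\ker\pi)$.

\medskip\noindent\emph{Part (i).}
As $\cO$ is torsion free, it embeds in $\cO(a)$, and $\cT_w$ embeds in
$\cT_{w'}$. Let $\cO(z)$ be the saturation of $\cO$ in $\cO(a)$. Then
$\cT_{w'}/\cT_w\cong\cO(z)/\cO$ is cyclic at each point and has length $z$,
and
\[
0\to\cO(z)\to\cO(a)\to\cO(b)\to0
\]
is exact. The quotient $\pi^{j-1}\cT_{w'}/\pi^{j-1}\cT_w$ is cyclic too, so
$w'-w$ takes only the values $0$ and $1$. Thus $\tp_s(w'-w)=\min(s,z)$.

Fix $s<t$. The summands of $\cO(a)$ of degree at least $t$ map into those of
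$\cO(b)$. Let $\mathcal Q$ be the cokernel of this map. As $\mathcal Q(-t)$
is globally generated, $\deg\mathcal Q\ge t\,\rk\mathcal Q\ge
s\,\rk\mathcal Q$. Let $\mathcal G$ be the kernel of the induced surjection
between the quotients formed by the summands of degree less than $t$. Since
$\#a-\#b=1$,
\[
\Delta_{s,t}(a,b)=\deg\mathcal G+s\,(1-\rk\mathcal G).
\]
The snake lemma gives an exact sequence
$\cO(z)\to\mathcal G\to\mathcal Q\to0$. Its first map is zero or injective,
because $\mathcal G$ is torsion free. In the first case $\Delta_{s,t}\ge s$,
and in the second $\Delta_{s,t}\ge z$.

\medskip\noindent\emph{Part (ii).}
Let $\mathcal E=\cO(a)\oplus\cT_w$ and $\mathcal F=\cO(b)\oplus\cT_{w'}$.
Multiplication by linear forms $H^0(\mathcal E(-1))\to H^0(\mathcal E)$ is
the pencil $(\es,w,a)$, and similarly for $\mathcal F$ and for the twists.
Suppose that $0\to\cO\to\mathcal E\to\mathcal F\to0$ is exact. Since
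$H^1(\cO(-1))=H^1(\cO)=0$, both spaces of this pencil map onto those for
$\mathcal F$. So $(\es,w,a)\to(\es,w',b)$, and we may transpose. Since
$H^0(\cO(-2))=H^0(\cO(-1))=0$, both spaces of the pencil of
$\mathcal E(-1)$ embed in those for $\mathcal F(-1)$. So
$(\es,w',b-1)\to(\es,w,a-1)$. It therefore suffices to join $\mathcal E$ to
$\mathcal F$ by a chain of such sequences. We do this by induction on $\#a$,
using the following fact.
\begin{quote}
(F) Let all entries of $c$ be at least $z$, and let all entries of $b$
exceed $z$. If $\sum_{c_i<t}(c_i-z)\ge\sum_{b_i<t}(b_i-z)$ for all $t>z$,
then $\#c\ge\#b$ and $c_i\le b_i$ for $i\le\#b$.
\end{quote}
Indeed, a first index $i$ at which the conclusion fails violates the
hypothesis at $t=b_i+1$.

Put $h=w'-w$ and $p=\#a-\#b$. Entries common to $a$ and $b$ can be carried
along as direct summands, so we assume there are none. If $a$ is empty there
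is nothing to prove. Otherwise (F) with $z=0$ gives $a_i\le b_i$. It follows
that $a_1$ is smaller than every entry of $b$, and that $p\ge1$ because
$|a|\ge|b|$. The case $s=1$, $t=2$ gives $h\le p$. Let $S$ be the set of
cells with $h=p$, and let $z$ be their number. Then
\begin{equation}
\tp_s(h)\le s(p-1)+\min(s,z),\quad\mbox{with equality for }s\le z .
\label{hbound}
\end{equation}
We have $z\le a_1$. Otherwise $s=a_1+1$ and $t=s+1$ would give
$\Delta_{s,t}\le sp-1<\tp_s(h)$.

\emph{Step 1: lowering the smallest entry to $z$.}
Write $a=\{u\}\cup c$ with $u=a_1$. While $u>z$, we move one unit from $u$
to $c$ as follows, keeping $\tp(h)\le\alpha_{\{u\}\cup c,\,b}$. First set
aside the entries common to $c$ and $b$. The remaining $c$ is not empty, for
otherwise $b=\es$, $p=1$ and $u=|h|=z$. Also $c_1$ is smaller than every
entry of $b$, for otherwise $\Delta_{0,b_1+1}\le u-b_1<0$. Now replace
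$(u,c_1)$ by $(u-1,c_1+1)$. For $t>c_1+1$ nothing changes. For $t\le c_1+1$,
each entry of $b$ contributes $s$, each entry of $c$ at least $s$, and $u-1$
at least $\min(s,z)$. By (\ref{hbound}) the inequality is kept.

\emph{Step 2: removing it.}
Restore the entries that were set aside. We now have $u=z$, and $c$ arises
from $a\setminus\{a_1\}$ by raising the entries by amounts $e_i\ge0$ with
$\sum e_i=a_1-z$. Let $h'=h-1_S$, so that $\tp_s(h')=\tp_s(h)-\min(s,z)$. We
claim that $\tp(h')\le\alpha_{c,b}$. For $s\ge z$ this holds because $u$
contributes exactly $z$. For $s\le z$ we have $\tp_s(h')=s(p-1)$, and the
claim reads
\[
\sum_{c_i<t}(c_i-s)\ge\sum_{b_i<t}(b_i-s).
\]
Both sums are empty if $t\le z$. For $t>z$ the inequality is known at $s=z$.
Then (F) gives $\#\{c_i<t\}\ge\#\{b_i<t\}$, so it holds for $s<z$ as well.

The function $w''=w+1_S$ is admissible. Indeed, let $(\lambda,j)\in S$ with
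$j>1$. Since $w'(\lambda,j-1)\ge w(\lambda,j)+p$, either
$(\lambda,j-1)\in S$ or $w(\lambda,j-1)>w(\lambda,j)$. The induction
hypothesis therefore joins $\mathcal E''=\cO(c)\oplus\cT_{w''}$ to
$\mathcal F$.

\emph{Step 3: the sequence from $\mathcal E$ to $\mathcal E''$.}
At each point, the block sizes $m_i$ of $w$ and $m''_i$ of $w''$ satisfy
$m''_1\ge m_1\ge m''_2\ge\cdots$. Let $f_i$ generate the $i$-th block of
$\cT_{w''}$, with $f_i=0$ beyond the last block. Send the $i$-th generator
of $\cT_w$ to $\pi^{m''_i-m_i}f_i+f_{i+1}$. This is well defined. The
cokernel is generated by $f_1$ and is killed by $\pi^{\sum(m''_i-m_i)}$.
Counting lengths shows that the map is injective.

Next map each summand of $\cO(a\setminus\{a_1\})$ to the corresponding
summand of $\cO(c)$ by a form of degree $e_i$. Choose all zeros of these
forms distinct and outside the support of $\cT_{w''}$. Altogether we obtain
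an injection $\cO(a\setminus\{a_1\})\oplus\cT_w\to\mathcal E''$ whose
cokernel is $\cO_Z$, for a divisor $Z$ of degree $a_1$. All entries of $c$
are at least $a_1$, so $\mathcal E''(-a_1)$ is globally generated. A general
map $\cO(a_1)\to\mathcal E''$ thus maps onto $\cO_Z$. The sum of the two
maps is a surjection $\mathcal E\to\mathcal E''$ with kernel
$\cO(a_1)(-Z)\cong\cO$. This completes the induction.

\section{The auxiliary NP-hard problem}

We prove Lemma~\ref{lem:prefix} by reduction from Exact Cover \cite{Karp}:
given nonempty subsets $X_1,\dots,X_f$ of $\{1,\dots,u\}$, decide whether
some of them partition this set. We use the familiar device of an
all-or-nothing flow, in which each edge carries either nothing or its full
capacity.

Build a layered network. The first layer is a source with supply
$1+\dots+u$. The second layer has a node for each $X_i$, joined to the
source by an edge of capacity $\sum_{j\in X_i}j$. From this node starts one
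wire of capacity $j$ for each $j\in X_i$. Arrange the wires from left to
right, and sort them by capacity through exchanges of adjacent wires of
different capacities, one exchange per layer. In such a layer, the two
exchanged wires enter a common node and leave it in the opposite order.
Every other wire passes through a node of its own. In the last layer, all
wires of capacity $j$ end in a sink with demand $j$.

At an exchange node the two capacities differ, so conservation forces each
wire to keep its value. The wires leaving $X_i$ are all full or all empty,
and each sink needs exactly one full wire. Hence all-or-nothing flows
correspond to exact covers. The size of the network and its capacities are
polynomially bounded.

Number the nodes $1,\dots,q$ and the edges $1,\dots,n$, layer by layer and
from left to right. No two edges cross, so $\mathrm{tail}(v)$ and
$\mathrm{head}(v)$ are nondecreasing in $v$. Let $i_k$ count the edges with
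tail at most $k$, and let $j_k$ count those with head at most $k$. Let $c_v$
be the capacities and $b_k$ the supplies, negative at the sinks. Put
\[
p_v=\mathrm{tail}(v)\,c_v,\qquad p'_v=\mathrm{head}(v)\,c_v,\qquad
\theta_k=\sum_{v\le j_k}p'_v+\sum_{m\le k}m\,b_m .
\]
For $z\in\{0,1\}^n$, let edge $v$ carry $c_vz_v$, and let $e_k$ be the
outflow at node $k$ minus the inflow minus $b_k$. The $k$-th inequality
(\ref{prefix}) says precisely that $E_k=\sum_{m\le k}m\,e_m\le0$. A flow has
all $e_k=0$ and so satisfies (\ref{prefix}). Conversely, the supplies add up
to zero, so
\[
0=\sum_ke_k=\frac{E_q}{q}+\sum_{k<q}\frac{E_k}{k(k+1)} .
\]
If all $E_k\le0$, then all $E_k$ vanish. Hence all $e_k$ vanish, and $z$ is
a flow.

\end{document}
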